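\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}

\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sp}{S\!p}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Syzygies of $O(n)$-invariants of several matrices}
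\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The relations between the $O(n)$-invariants of several $n\times n$ matrices
were found by Procesi in characteristic zero and by Lopatin in odd
characteristic. We extend this presentation to an explicit free resolution of
the algebra of invariants, valid in every characteristic. Its differential is a
Schur complement multiplied by a pfaffian, and its first step is Lopatin's
theorem. We also give explicit generators for the relations between the
relations. In characteristic zero we determine all terms of a resolution that
is minimal with respect to substitutions.
\end{abstract}

\section{Introduction}\label{section_intro}

\subsection{Relations and syzygies}

Let $\FF$ be an infinite field of characteristic $p\geq0$, let $n,d\geq1$, and
let $X_1,\ldots,X_d$ be generic $n\times n$ matrices. Write
$\det(E+\rho X)=\sum_t\rho^t\si_t(X)$, where $E$ is the identity matrix. As
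in~\cite{L_rel}, $R^{O(n)}$ denotes the algebra generated by the values of all
$\si_t$ on products of the matrices $X_k$ and $X_k^T$. For $p\neq2$ it is the
algebra of all invariants of simultaneous conjugation by
$O(n)$~\cite{Procesi,Z99}.

The following objects do not depend on $n$.
\begin{enumerate}
\item[$\bullet$] $\M$ is the set of non-empty words in the letters
$x_1,\ldots,x_d,x_1^T,\ldots,x_d^T$. Its linear span $A$ is the free algebra
without unity with involution ${}^T$.

\item[$\bullet$] $\N$ is a set of representatives of the primitive words (those
that are not proper powers) up to cyclic shifts and transposition.

\item[$\bullet$] $\N_\si$ is the polynomial ring in the symbols $\si_t(w)$,
where $t>0$ and $w\in\N$, graded by $\deg\si_t(w)=t\deg w$. An element
$\si_t(a)\in\N_\si$ is defined for every $a\in A$
(see~\cite[Lemma~3.1]{L_rel}).

\item[$\bullet$] A {\it substitution} is an endomorphism of $A$ commuting with
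${}^T$. Substitutions act on $\N_\si$.
\end{enumerate}
Let $X_a$ be the value of $a\in A$ on the generic matrices. The ideal $K_n$ of
{\it relations} is the kernel of
$$\Psi_n:\N_\si\to R^{O(n)},\qquad \si_t(w)\mapsto\si_t(X_w).$$
For $p\neq2$ Lopatin~\cite{L_rel,L_free} proved that $K_n$ is generated by
certain elements $\si_{t,r}(a,b,c)$, where $t+2r>n$ and $a,b,c\in A$. We
describe the relations between these generators and all further syzygies.

In Section~\ref{section_definition} we define graded vector spaces $C_i$. The
space $C_i$ is a subquotient of the divided power algebra of the space of
alternating $2i\times2i$ matrices over $A$. It depends only on $n$ and on $A$
as a vector space with involution. Put $[h]=\sum_k h^{(k)}$ for such a matrix
$h$, and let $h''$ be its last diagonal $2\times2$ block. The differential is
given by
\begin{equation}\label{eq_d}
\partial\left[\begin{pmatrix}h'&f\\-f^T&h''\end{pmatrix}\right]
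=P(h'')\,\bigl[\,h'+f(\eps+h'')^{-1}f^T\,\bigr],\qquad
\eps=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\end{equation}
where $P(h'')=\sum_{t,r}\si_{t,r}$ is a formal pfaffian of $\eps+h''$.

\begin{theo}\label{theo_main}
In every characteristic, formula~\eqref{eq_d} defines an exact sequence of
graded $\N_\si$-modules
$$\cdots\stackrel{\partial}{\longrightarrow}\N_\si\otimes C_2
\stackrel{\partial}{\longrightarrow}\N_\si\otimes C_1
\stackrel{\partial}{\longrightarrow}\N_\si
\stackrel{\Psi_n}{\longrightarrow}R^{O(n)}\longrightarrow0 .$$
The differential commutes with substitutions, and the dimensions of the
homogeneous components of $C_i$ do not depend on $p$. The space
$\partial(C_1)$ is spanned by the elements $\si_{t,r}(a,b,c)$ with $t+2r>n$.
\end{theo}

Thus Lopatin's theorem is the exactness at the term $\N_\si$ for $p\neq2$. It
is not used in our proof. The next term also has an explicit spanning set. The
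space $\Gamma_4$, its weights and the operators $e_{\al\be}^{(u)}$ are defined
in Section~\ref{section_definition}.

\begin{theo}\label{theo_third}
In every characteristic, $C_2$ is spanned by the classes of the elements
\begin{equation}\label{eq_syz}
\sum_{j=0}^u e_{32}^{(u-j)}e_{14}^{(j)}\,\xi,
\end{equation}
where $\xi\in\Gamma_4$ has weight $(a,a+u,b-u,b)$ with $a>n$ and
$1\leq u\leq b$. Hence their images under $\partial$ generate the kernel of
$\N_\si\otimes C_1\to K_n$, that is, the module of relations between the
relations $\si_{t,r}$.
\end{theo}

For $p=0$ there is a smaller resolution. Let $\la$ be a partition of $2k$ and
let $\mathcal S^\la$ be the corresponding simple module of the symmetric group
$\mathfrak S_{2k}$. The centralizer $\mathfrak B_k$ of
$(1\,2)\cdots(2k-1\;2k)$ acts on $A^{\otimes k}$ by permuting and transposing
the factors. Consider the space of coinvariants
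$$W_\la=(\mathcal S^\la\otimes A^{\otimes k})_{\mathfrak B_k}.$$
For $i\geq1$ let $\Pi_i$ be the set of partitions
$$\bigl(2u+\eta_1,\ldots,2u+\eta_{2u},\ \underbrace{2u,\ldots,2u}_{n-1},\
\eta'_1,\eta'_2,\ldots\bigr),$$
where $u\geq1$, $\eta$ is a partition with at most $2u$ parts, $\eta'$ is its
conjugate, and $u(2u-1)+|\eta|=i$. Such a partition has size $2(i+un)$. The
{\it consequences} of a set of elements of a module are the members of the
smallest graded submodule that contains this set and is stable under
substitutions.

\begin{theo}\label{theo_min}
If $p=0$, then $R^{O(n)}$ has a graded free resolution $F_\bullet$ over
$\N_\si$, commuting with substitutions, with
$$F_0=\N_\si,\qquad
F_i=\bigoplus_{\la\in\Pi_i}\N_\si\otimes W_\la\quad(i\geq1).$$
It is minimal in the sense that the differential maps the summand of $\la$ into
the summands of partitions of smaller size.

If $d$ is large with respect to $i$ and $n$, then the $i$-th syzygies
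$\partial(F_i)$ are consequences of those of the degrees $i+un$, where $u\geq1$
and $u(2u-1)\leq i$. In each of these degrees there is a syzygy that is not a
consequence of $i$-th syzygies of lower degree.
\end{theo}

Tensoring the resolution of Theorem~\ref{theo_main} with $\FF$ replaces
$P(h'')$ by $1$. So the Betti numbers of $R^{O(n)}$ are computed by a complex
in which no $\si_t$ occurs.

\begin{cor}
The space $\mathrm{Tor}^{\N_\si}_i(R^{O(n)},\FF)$ is the $i$-th homology of
$C_\bullet$ with the differential $[h]\mapsto[h'+f(\eps+h'')^{-1}f^T]$. In
particular, the space of minimal generators of the ideal $K_n$ is the quotient
of $C_1$ by the images of the elements~\eqref{eq_syz}.
\end{cor}

\begin{remark}
The resolution of Theorem~\ref{theo_main} is not minimal, and we do not
determine a minimal one for $p>0$. The hypothesis $p=0$ cannot be dropped from
Theorem~\ref{theo_min}: for $p>2$ and unbounded $d$, the ideal $K_n$ does not
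consist of the consequences of finitely many relations~\cite{L_forms}. For
$p=2$ our results concern the algebra $R^{O(n)}$ defined above. They do not
describe the invariants of the reductive orthogonal group of a quadratic form.
\end{remark}

\subsection{The known results}

Procesi~\cite{Procesi} described $K_n$ for $p=0$; this corresponds to the case
$i=1$ of Theorem~\ref{theo_min}. Building on work of Zubkov~\cite{Z05},
Lopatin~\cite{L_rel} showed for $p\neq2$ that the $\si_{t,r}$ with $t+2r>n$
generate $K_n$ modulo the ideal $\bigcap_m K_m$ of free relations. He proved
in~\cite{L_free} that this ideal is zero. In~\cite{L_forms} he showed that,
once the $\si_t(w)$ with $t>n$ are set to zero, the relations with
$n<t+2r\leq2n$ suffice. All these results concern the first step of a
resolution.

Resolutions of algebras of matrix invariants over the free trace algebra are
also studied in physics. Lee~\cite{Lee} considers Koszul--Tate resolutions for
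unitary groups and works out examples. We know of no earlier description of all
syzygies of $R^{O(n)}$.

\subsection{Historical remarks on the construction}

The elements $\si_{t,r}$ are due to Zubkov~\cite{Z05}, and their connection
with pfaffians comes from~\cite{LZ,L_rel}. Good filtrations were first applied
to matrix invariants by Donkin~\cite{D92}. Replacing $O(n)$ by a general linear
group acting on an additional bilinear form is the approach of
Zubkov~\cite{Z99,Z05}.

We obtain our resolutions from resolutions of the ideal of minors of a generic
symmetric matrix. For $p=0$ we use the one of J\'ozefiak, Pragacz and
Weyman~\cite{JPW}. For arbitrary $p$ we use Priddy's
construction~\cite{Priddy} for a Schubert variety in the Lagrangian
Grassmannian. Its exactness is an instance of the Koszul property proved by
Inamdar and Mehta~\cite{IM} and Bezrukavnikov~\cite{Bez}. We follow their
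argument and combine it with Mathieu's canonical Frobenius
splittings~\cite{Mathieu} to obtain good filtrations. Resolutions of
determinantal rings whose terms have good filtrations were studied by
Hashimoto~\cite{Hashimoto}.

\subsection{The structure of the paper}

Section~\ref{section_notations} fixes notation and lists the facts on good
filtrations that we need. The complex is defined in
Section~\ref{section_definition}. In Section~\ref{section_properties} its terms
and its differential are expressed through $GL(N)$-invariants for large $N$.
Theorem~\ref{theo_main} is proved in Section~\ref{section_proof}, and
Theorems~\ref{theo_third} and~\ref{theo_min} in Section~\ref{section_other}.
Frobenius splitting is needed for one lemma only, whose proof is given in
Section~\ref{section_appendix}.

\section{Notations}\label{section_notations}

All our constructions commute with extension of the infinite field $\FF$, so we
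assume that $\FF$ is algebraically closed. Infinite sums are taken in the
completion with respect to the degree. We write $M_D$ for the component of
degree $D$ of a graded space $M$, and $e_{\al\be}$ for matrix units.

No letter equals its transpose, so a word $w$ with $w=w^T$ has the form $cc^T$.
If $w^T$ is a cyclic shift of $w$, then some cyclic shift of $w$ has this form
(cf.~\cite{L_free}). Indeed, $w=uv$ and $w^T=vu$ give $u=u^T=aa^T$ and
$v=v^T=bb^T$, and we take $c=a^Tb$. In such a class we choose the
representative $w\in\N$ with $w=w^T$.

Let $Q$ be an alternating matrix over a commutative ring, indexed by the
generators $\theta_j$ of an exterior algebra. Put
$$\exp(Q)=\prod_{j<k}(1+Q_{jk}\theta_j\theta_k)=\sum_I\pf(Q_I)\,\theta_I,$$
where $Q_I$ runs over the principal submatrices of even size. We have
$\exp(Q+Q')=\exp(Q)\exp(Q')$, and the linear substitution
$\theta\mapsto g\theta$ takes $\exp(Q)$ to $\exp(g^TQg)$.

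Let $G=GL(N)$ and $V=\FF^N$. We write $\nabla(\la)$ for the induced $G$-module
of highest weight $\la$, and $\nabla_m(\la)$ for the analogous $GL(m)$-module.
A module over a connected reductive group is {\it good} if it has a filtration
by induced modules. For $p=0$ all modules are good. We use the following facts;
for (G1) and (G2) see~\cite[II.4]{Jantzen} and~\cite{Mathieu}.
\begin{enumerate}
\item[(G1)] Tensor products, direct summands and restrictions to Levi subgroups
of good modules are good. So is the quotient of a good module by a good
submodule.

\item[(G2)] A surjection with good kernel is surjective on invariants. In a
finite-dimensional good module, the dimension of the space of highest weight
vectors of a given weight (in particular, of invariants) is determined by the
character, as for $p=0$. Every non-zero homomorphism
$\Lambda^tV\otimes\Lambda^tV\to\nabla(2^t)$ is surjective with good kernel.

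\item[(G3)] A good $GL(2k)$-module is good for $\Sp(2k)$ (Donkin; this is a
graph automorphism case of the last theorem of~\cite{vdK}).

\item[(G4)] The symmetric algebras of $V\otimes V$, $S^2V$ and $\Lambda^2V$ are
good, and the same holds with $V^*$ in place of $V$ (the Cauchy filtration
and~\cite{Boffi}).

\item[(G5)] A finite-dimensional good polynomial $G$-module of degree $e$ is a
quotient, with good kernel, of a direct sum of modules
$\Lambda^{e_1}V\otimes\cdots\otimes\Lambda^{e_s}V$ with $\sum e_j=e$
(see~\cite{D93} and~\cite[II.E]{Jantzen}).
\end{enumerate}

Let $Z=(z_{ab})$ be the generic symmetric $N\times N$ matrix and let
$S=\FF[z_{ab}]$, the symmetric algebra of $S^2V$. Let
$\Lambda_m=\Lambda(V\otimes\FF^m)$. It has generators $\theta_{a\al}$
($1\leq a\leq N$, $1\leq\al\leq m$), which we arrange in columns
$\theta_1,\ldots,\theta_m$. For $p=0$ there are classical decompositions
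\begin{equation}\label{eq_classical}
\Lambda_m=\bigoplus_\la\nabla(\la)\otimes\nabla_m(\la'),\qquad
S=\bigoplus_{\text{all }\la_j\text{ even}}\nabla(\la).
\end{equation}
The highest weight vector of $\nabla(\la)\subset S$ is the product of the
leading principal minors of sizes $\la'_1,\la'_3,\ldots$ Moreover, for $p=0$
the space of $\Sp(2k)$-invariants of $\nabla_{2k}(\la')$ is one-dimensional if
all $\la_j$ are even, and is zero otherwise.

\section{The definition of the complex}\label{section_definition}

Let $\Q$ be the quiver with vertices $1,2$, a loop $x$ at $1$, a loop $x^T$ at
$2$, arrows $y,y^T$ from $2$ to $1$, and arrows $z,z^T$ from $1$ to $2$. For a
closed path $w$ put $\sgn(w)=(-1)^k$, where $k$ is the number of occurrences of
the letters $x,x^T,y,z$ in $w$. The definition of $\si_{t,r}$
in~\cite[Section~3]{L_rel} says that
\begin{equation}\label{eq_sigma}
\sum_{t,r\geq0}\si_{t,r}(x,y,z)=\prod_w\ \sum_{j\geq0}(-\sgn w)^j\,\si_j(w),
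\end{equation}
where $\si_{t,r}$ has multidegree $(t,r,r)$, and $w$ runs over the primitive
closed paths up to cyclic shifts and transposition. We may substitute any
elements of $A$ for $x,y,z$.

For an $m\times m$ matrix $q$ over $A$ put $(q^T)_{\al\be}=(q_{\be\al})^T$. Let
$H_m$ be the space of all matrices $q-q^T$. It is spanned by the elements
$$a_{\al\be}=a\,e_{\al\be}-a^Te_{\be\al},\qquad a\in A .$$
For a triple $\tau=(\al,w,\be)$ with $w\in\M$ put $\tau^*=(\be,w^T,\al)$. From
each pair $\tau\neq\tau^*$ choose one triple and call it {\it basic}. The
elements $h_\tau=w_{\al\be}$ with $\tau$ basic form a basis of $H_m$.

\begin{defin}[of $P$]
For $h=a_{12}+b_{11}-c_{22}\in H_2$ put $P(h)=\sum_{t,r}\si_{t,r}(a,b,c)$.
\end{defin}

The next lemma shows that $P(h)$ depends only on $h$, because there are no free
relations (see Remark~\ref{remark_free}, which does not use $P$). Write $X_h$
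for the block matrix obtained by evaluating the entries of $h$ on generic
$N\times N$ matrices, and put
$\eps_N=\left(\begin{smallmatrix}0&E\\-E&0\end{smallmatrix}\right)$.

\begin{lemma}\label{lemma_pf}
We have $\Psi_N(P(h))=\pf(\eps_N+X_h)/\pf(\eps_N)$.
\end{lemma}
\begin{proof}
It suffices to treat three letters $x,y,z$ and to work over $\ZZ$. Both sides
are power series with constant term $1$, so we may compare their squares. The
square of the right side is
$$\det\begin{pmatrix}E+X_x&X_y-X_y^T\\X_z-X_z^T&E+X_x^T\end{pmatrix}
=\prod_w\det\bigl(E-\sgn(w)X_w\bigr)$$
by Amitsur's formula~\cite{Amitsur}. Here $w$ runs over the primitive closed
paths of $\Q$ up to cyclic shifts only. A letter followed by its transpose is
never a path in $\Q$. Hence $w^T$ is never a cyclic shift of $w$. Also
$\sgn(w^T)=\sgn(w)$, since a closed path has an even number of arrows that are
not loops. So each factor of~\eqref{eq_sigma} occurs exactly twice.
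\end{proof}

Let $\Gamma_m$ be the divided power algebra of $H_m$. It has the basis
$\prod_\tau h_\tau^{(k_\tau)}$ and is graded by $\deg h_\tau^{(k)}=k\deg w$.
Its graded dual is the polynomial ring $\FF[H_m]$ in the coordinates of $H_m$.
For $h=\sum c_\tau h_\tau$ we have
\begin{equation}\label{eq_bracket}
[h]=\sum_{k\geq0}h^{(k)}=\sum_{(k_\tau)}\ \prod_\tau c_\tau^{k_\tau}
\prod_\tau h_\tau^{(k_\tau)} .
\end{equation}
The group $GL(m)$ acts on $H_m$ by $h\mapsto ghg^T$, and hence on $\Gamma_m$.
{\it Weights} are taken with respect to its diagonal torus. We denote by
$e_{\al\be}^{(u)}$ the coefficient of $\rho^u$ in the action of
$E+\rho e_{\al\be}$ on $\Gamma_m$. This operator adds $u$ to the coordinate
$\al$ of the weight and subtracts $u$ from the coordinate $\be$.

Let $\Sp(2k)$ be the group of the form $\diag(\eps,\ldots,\eps)$. For a
composition $\kappa=(k_1,\ldots,k_s)$ of $i$ put
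$\Sp_\kappa=\Sp(2k_1)\times\cdots\times\Sp(2k_s)\subset GL(2i)$ and
$$\Gamma[\kappa]=\Gamma_{2i}\,/\,\mathrm{span}\{g\xi-\xi\mid
g\in\Sp_\kappa,\ \xi\in\Gamma_{2i}\}.$$
For $1\leq j<i$ there is a natural projection
$\pi_j:\Gamma[1^i]\to\Gamma[1^{j-1},2,1^{i-j-1}]$. Let $\Gamma[1^i]^{>n}$ be
the span of the classes of those weight vectors whose weight has first
coordinate greater than $n$.

\begin{defin}[of $C_i$ and $\partial$]
Put $C_0=\FF$ and
$$C_i=\Gamma[1^i]^{>n}\cap\ker\pi_1\cap\cdots\cap\ker\pi_{i-1}\qquad(i\geq1).$$
Let $\partial:\N_\si\otimes\Gamma_{2i}\to\N_\si\otimes\Gamma_{2i-2}$ be the
$\N_\si$-linear map of degree zero that satisfies~\eqref{eq_d} for all
$h\in H_{2i}$.
\end{defin}

Let us check that such a map exists. Write $\eps+h''=q-q^T$, where $q$ may have
constant terms, and expand $v=(\eps+h'')^{-1}$ as a geometric series. Then
$v^T=-v$, so $v=vqv-(vqv)^T$. Hence $h'+fvf^T$ lies in the completion of
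$H_{2i-2}$. The component of degree $D$ of the right side of~\eqref{eq_d} is a
polynomial in the coordinates $c_\tau$. It is homogeneous of degree $D$ if we
put $\deg c_\tau=\deg h_\tau$. By~\eqref{eq_bracket}, its coefficients are the
values of $\partial$ on the basis of $(\Gamma_{2i})_D$. In
Section~\ref{section_proof} we show that $\partial$ induces maps
$\N_\si\otimes C_i\to\N_\si\otimes C_{i-1}$.

\begin{example}\label{example}
{\bf 1.} A weight vector of $\Gamma_2$ vanishes in $\Gamma[1]$ unless the two
coordinates of its weight are equal. So $C_1$ is spanned by the classes of
$a_{12}^{(t)}b_{11}^{(r)}(-c_{22})^{(r)}$ with $t+2r>n$. The map $\partial$
takes this element to $\si_{t,r}(a,b,c)$.

{\bf 2.} Let $x,y\in A$ and $t>n$. For $\xi=x_{12}^{(t)}(y^T)_{24}$ and $u=1$,
the image of~\eqref{eq_syz} under $\partial$ is
$$\tr(y)\,x_{12}^{(t)}-x_{12}^{(t-1)}(xy)_{12}-x_{12}^{(t)}y_{12}.$$
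This syzygy expresses the identity
$\tr(y)\si_t(x)=\si'_t(x;xy)+\si'_{t+1}(x;y)$, where $\si'_t(x;y)$ is the
coefficient of $\rho$ in $\si_t(x+\rho y)$.
\end{example}

\section{Properties of $C_i$ and $\partial$}\label{section_properties}

Let $B$ be the polynomial ring in the entries of generic $N\times N$ matrices
$Y_1,\ldots,Y_d$. Put $Y_{x_k}=Y_k$, $Y_{x_k^T}=Y_k^T$ and
$$Y_w=Y_{a_1}ZY_{a_2}Z\cdots ZY_{a_l}\qquad\text{for a word }w=a_1\cdots a_l.$$
Let $\widehat B$ be the polynomial ring in the entries of $N\times N$ matrices
$\widehat Y_w$, $w\in\M$, which are generic subject only to
$\widehat Y_{w^T}=\widehat Y_w^T$. The entries of $Y_k$ have degree $1$ and
those of $\widehat Y_w$ have degree $\deg w$. By linearity we obtain
alternating $mN\times mN$ block matrices $Y_h$ and $\widehat Y_h$ for
$h\in H_m$.

An element $g\in G$ acts by the substitutions $Z\mapsto g^TZg$,
$\theta_\al\mapsto g^T\theta_\al$, and $Y\mapsto g^{-1}Y(g^{-1})^T$ for $Y=Y_k$
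or $\widehat Y_w$. For a $G$-module $M$ put
$$\Phi(M)=(B\otimes M)^G,\qquad \Xi(M)=(\widehat B\otimes M)^G,$$
with the gradings coming from $B$ and $\widehat B$. The modules $B$,
$\widehat B$, $S$ and $\Lambda_m$ are good by (G1) and (G4). So $\Phi$ and
$\Xi$ are left exact, and they preserve short exact sequences of good modules.

The rules $\si_t(w)\mapsto\si_t(Y_wZ)$ and $\widehat Y_w\mapsto Y_w$ define a
map
$$\iota_M:\N_\si\otimes\Xi(M)\to\Phi(M\otimes S),$$
natural in $M$. The rule $[h]\mapsto\exp(\widehat Y_h)$ defines a
$GL(m)$-equivariant homomorphism of algebras
$$\ga:\Gamma_m\to\Xi(\Lambda_m),\qquad
\ga(w_{\al\be})=\theta_\al^T\widehat Y_w\theta_\be .$$

\begin{lemma}\label{lemma_stable}
Fix $D$ and $m\geq0$. For large $N$ the maps $\ga$ and $\iota_{\Lambda_m}$ are
bijective in degrees $\leq D$.
\end{lemma}
\begin{proof}
{\bf 1.} We show that
$\iota\circ(1\otimes\ga):\N_\si\otimes\Gamma_m\to\Phi(\Lambda_m\otimes S)$ is
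injective in degrees $\leq D$, by specializing the variables.

A {\it string} for a word $a_1\cdots a_l$ consists of $2l$ indices
$1^-,1^+,\ldots,l^-,l^+$ from $\{1,\ldots,N\}$, together with the assignments
$$(Y_{a_j})_{j^-j^+}=1\quad(1\leq j\leq l),\qquad
z_{j^+(j+1)^-}=1\quad(1\leq j<l).$$
For large $N$ we can choose the following strings on disjoint sets of indices.
\begin{enumerate}
\item[(a)] Let $w\in\N$, $w\neq w^T$, $k\geq1$ and $k\deg w\leq D$. Take a
string for $w^k$ and put $z_{l^+1^-}=\zeta_{w,k}$, a new variable.

\item[(b)] Let $w\in\N$, $w=w^T$, $k\geq1$ and $k\deg w\leq D$. Write
$w^k=cc^T$, take a string for $c$, and put $z_{1^-1^-}=1$ and
$z_{l^+l^+}=\zeta_{w,k}$.

\item[(c)] Let $\tau=(\al,w,\be)$ be basic and $\deg w\leq D$. Take $D$ strings
for $w$, and for each of them keep the variables $\theta_{1^-\al}$ and
$\theta_{l^+\be}$.
\end{enumerate}
All remaining variables of $B$, $S$ and $\Lambda_m$ are set to zero.

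For each index of a string there is exactly one letter $a$ such that $Y_a$ has
a non-zero entry in this row. Passing along this entry and then along the
non-zero entry of $Z$, if there is one, gives the next index. The resulting
walk spells a word. On a string of type (a) there are two closed walks, which
spell $w^k$ and $(w^T)^k$. On a string of type (b) there is one, which spells
$cc^T=w^k$. The product of the entries along each of them is $\zeta_{w,k}$.
Strings of type (c) carry no closed walks.

Let $w\in\N$. The matrix $Y_wZ$ has at most one non-zero entry in each row, so
it defines a partial map of the indices. As $w$ is primitive, this map has
exactly one cycle on the string of $(w,k)$, of length $k$, and it has no other
cycles. In case (a) we use here that $w^T$ is not a cyclic shift of $w$. Thus
$$\sum_t\rho^t\si_t(Y_wZ)\ \mapsto\ \prod_k\bigl(1-(-\rho)^k\zeta_{w,k}\bigr).$$
So for $k\deg w\leq D$ the element $\si_k(w)$ goes to $\pm\zeta_{w,k}$ plus a
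polynomial in the $\zeta_{w,j}$ with $j<k$. These images are algebraically
independent.

A walk that starts and ends at ends of a string of type (c) traverses the whole
string. Hence $h_\tau$ goes to the sum of the $D$ products
$\theta_{1^-\al}\theta_{l^+\be}$ that belong to $\tau$, and $h_\tau^{(k)}$ goes
to their $k$-th elementary symmetric polynomial. Therefore the basis elements
of $\Gamma_m$ of degree $\leq D$ have images that are linearly independent over
$\FF[\zeta_{w,k}]$. This proves injectivity.

{\bf 2.} Let $p=0$. By the first fundamental theorem for $GL(N)$, invariants
are spanned by complete contractions. So $\Xi(\Lambda_m)$ is generated by the
elements $\theta_\al^T\widehat Y_w\theta_\be$, and $\Phi(\Lambda_m\otimes S)$
by the elements $\theta_\al^TY_w\theta_\be$ and $\tr(Y_wZ)$. Hence $\ga$ and
$\iota\circ(1\otimes\ga)$ are surjective, and the lemma holds for $p=0$. By
(G2), the dimensions of the homogeneous components of all spaces involved do
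not depend on $p$. Together with part~1 this proves the lemma for every $p$.
\end{proof}

\begin{remark}\label{remark_free}
The orbit of $E$ is dense in the space of symmetric matrices, also for $p=2$.
Hence an element of $\Phi(M\otimes S)$ is determined by its value at $Z=E$. The
map $\iota_\FF$ followed by $Z\mapsto E$ is $\Psi_N$. So the case $m=0$ of
Lemma~\ref{lemma_stable} shows that $\bigcap_NK_N=0$. For $p\neq2$ this is a
theorem of~\cite{L_free}.
\end{remark}

\begin{lemma}\label{lemma_iota}
Fix $D$. For large $N$ the map $\iota_M$ is bijective in degrees $\leq D$ for
all finite-dimensional good polynomial modules $M$.
\end{lemma}
\begin{proof}
The action of scalar matrices shows that only the components of $M$ of
polynomial degree $\leq2D$ contribute, so we assume that $M$ is homogeneous of
such a degree. By (G5) there is a presentation $M''\to M'\to M\to0$, with good
kernels, in which $M'$ and $M''$ are sums of direct summands of $\Lambda_{2D}$.
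Both functors $\N_\si\otimes\Xi(-)$ and $\Phi(-\otimes S)$ keep it exact, and
Lemma~\ref{lemma_stable} applies to $M'$ and $M''$.
\end{proof}

From now on $N>n$. Let $I\subset S$ be the ideal of the variety of symmetric
matrices of rank $\leq n$. Let $L_k\subset S$ be the span of the products of
$k$ minors of $Z$, where the empty minor $1$ is allowed. Put $L=L_1$, and let
$J\subset L$ be the span of the minors of size $>n$. Denote by $m_j$ the map on
$L^{\otimes i}$ that multiplies the factors $j$ and $j+1$. Put $U_0=\FF$ and
$$U_i=(J\otimes L^{\otimes(i-1)})\cap\ker m_1\cap\cdots\cap\ker m_{i-1}
\ \subset\ U_{i-1}\otimes L .$$
Define a $G$-homomorphism $\mu:\Lambda_2\to L$ by
$$\mu(\theta_{a_11}\theta_{b_12}\cdots\theta_{a_t1}\theta_{b_t2})
=\det(z_{a_jb_k})_{1\leq j,k\leq t},$$
and by zero on monomials whose degrees in $\theta_1$ and $\theta_2$ differ. The
next lemma is proved in Section~\ref{section_appendix}.

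\begin{lemma}\label{lemma_koszul}
\begin{enumerate}
\item[(a)] The modules $L_k$, $U_i$, $\ker\mu$ and $\ker(L\otimes L\to L_2)$
are good, and their characters do not depend on $p$.

\item[(b)] Multiplying the last factor of $U_i$ into $S$ gives an exact
sequence
$$\cdots\to U_2\otimes S\to U_1\otimes S\to I\to0.$$
\end{enumerate}
\end{lemma}

Identify $\Lambda_{2k}$ with $\Lambda_2^{\otimes k}$, and let
$\mu_k:\Lambda_{2k}\to L_k$ be $\mu^{\otimes k}$ followed by multiplication.
This map is the pairing with the element
$\exp(\diag(\eps,\ldots,\eps)\otimes Z)$ of the dual exterior algebra, so it is
$\Sp(2k)$-invariant. For $\kappa=(k_1,\ldots,k_s)$ put
$L_\kappa=\bigotimes_jL_{k_j}$ and $\mu_\kappa=\bigotimes_j\mu_{k_j}$.

\begin{lemma}\label{lemma_terms}
Fix $D$ and $i$, and let $N$ be large. If all parts of the composition $\kappa$
of $i$ are $1$ or $2$, then $\Xi(\mu_\kappa)\circ\ga$ induces an isomorphism
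$\Gamma[\kappa]\simeq\Xi(L_\kappa)$ in degrees $\leq D$. In these degrees it
identifies $\Gamma[1^i]^{>n}$ with $\Xi(J\otimes L^{\otimes(i-1)})$, and $C_i$
with $\Xi(U_i)$.
\end{lemma}
\begin{proof}
The map $\mu_\kappa$ is $\Sp_\kappa$-invariant. By
Lemma~\ref{lemma_koszul}(a), it is a composition of surjections with good
kernels. So Lemma~\ref{lemma_stable} gives a surjection
$\Gamma[\kappa]\to\Xi(L_\kappa)$.

Let $p=0$. By~\eqref{eq_classical}, the $\Sp(2k)$-coinvariants of
$\Lambda_{2k}$ are the sum of the $\nabla(\la)$ with even parts and
$\la_1\leq2k$, each taken once. All these modules occur in $L_k$, as their
highest weight vectors show. Hence $L_\kappa$ is the module of
$\Sp_\kappa$-coinvariants of $\Lambda_{2i}$. Since $\Xi$ is exact, our
surjection is bijective.

It remains to see that the dimensions of both sides do not depend on $p$. For
$\Xi(L_\kappa)$ this follows from (G2). The graded dual of $\Gamma[\kappa]$ is
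$\FF[H_{2i}]^{\Sp_\kappa}$. As a $GL(2i)$-module, $H_{2i}$ is a sum of copies
of the space of all matrices, one for each pair $w\neq w^T$, and of the space
of alternating matrices, one for each $w=w^T$. By (G1), (G3) and (G4),
$\FF[H_{2i}]$ is good for $\Sp_\kappa$, and (G2) applies again.

The first coordinate of a weight is the degree in $\theta_1$. It becomes the
size of the minor in the first factor of $L^{\otimes i}$. The maps $\pi_j$
become $\Xi(m_j)$. Since $\Xi$ is left exact, the last assertion follows.
\end{proof}

\begin{lemma}\label{lemma_diff}
The maps $\iota\circ(1\otimes\ga)$ intertwine $\partial$ with the map
$\Phi(\Lambda_{2i}\otimes S)\to\Phi(\Lambda_{2i-2}\otimes S)$ that applies
$\mu$ to the last factor $\Lambda_2$ and multiplies the result into $S$.
\end{lemma}
\begin{proof}
Both maps are $\N_\si$-linear, so we compare them on $[h]$. By
Remark~\ref{remark_free} we may put $Z=E$. Then $a\mapsto Y_a$ is evaluation on
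generic matrices. Write
$Y_h=\left(\begin{smallmatrix}Q'&F\\-F^T&Q''\end{smallmatrix}\right)$.

At $Z=E$ the map $\mu$ is $1$ on products of distinct pairs
$\theta_{a1}\theta_{a2}$, and $0$ on monomials not proportional to such a
product. So $\mu(\omega)$ is the coefficient of the top monomial of $\Lambda_2$
in $\omega\exp(\eps_N)$, divided by $\pf(\eps_N)$. Hence the coefficient of a
monomial $\theta_K\in\Lambda_{2i-2}$ in $(1\otimes\mu)\exp(Y_h)$ is zero for
odd $|K|$, and for even $|K|$ it is
$$\frac{1}{\pf(\eps_N)}
\pf\begin{pmatrix}Q'_K&F_K\\-F_K^T&\eps_N+Q''\end{pmatrix}
=\frac{\pf(\eps_N+Q'')}{\pf(\eps_N)}\,
\pf\bigl(Q'_K+F_K(\eps_N+Q'')^{-1}F_K^T\bigr).$$
Here $F_K$ consists of the rows of $F$ with indices in $K$, and the equality is
the Schur complement formula for pfaffians. By Lemma~\ref{lemma_pf}, this is
the coefficient of $\theta_K$ in the image of the right side of~\eqref{eq_d}.
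\end{proof}

\section{Proof of Theorem~\ref{theo_main}}\label{section_proof}

We first show that the sequence of Lemma~\ref{lemma_koszul}(b) stays exact
under $\Phi$. The map $m_j$ preserves the sum of the degrees of the factors $j$
and $j+1$, and it is injective where this sum is zero. So no multihomogeneous
component of an element of $U_i$ has two adjacent factors of degree zero. Thus
$U_i$ is concentrated in degrees $\geq\lfloor i/2\rfloor$ with respect to $Z$,
and the sequence has finite length in each degree. Its terms are good.
Descending induction and (G1) show that all its images are good. Therefore
\begin{equation}\label{eq_phi}
\cdots\to\Phi(U_2\otimes S)\to\Phi(U_1\otimes S)\to\Phi(I)\to0
\end{equation}
is exact.

Fix bounds $D$ for the degree and $i_0$ for the homological degree, and take
$N$ large. Within these bounds, Lemmas~\ref{lemma_iota} and~\ref{lemma_terms}
give isomorphisms
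$$\N_\si\otimes\Gamma[1^i]\simeq\Phi(L^{\otimes i}\otimes S),\qquad
\N_\si\otimes C_i\simeq\Phi(U_i\otimes S),\qquad \N_\si\simeq\Phi(S).$$
By Lemma~\ref{lemma_diff}, $\partial$ descends to the modules
$\N_\si\otimes\Gamma[1^i]$, where it corresponds to multiplying the last factor
of $L^{\otimes i}$ into $S$. Hence it maps $\N_\si\otimes C_i$ into
$\N_\si\otimes C_{i-1}$ and agrees with the differential of~\eqref{eq_phi}.

Next, $\Phi(I)$ corresponds to $K_n$. Indeed, the orbit of $Z_0=\diag(E_n,0)$
is dense in the variety of symmetric matrices of rank $\leq n$. So an element
of $\Phi(S)$ lies in $\Phi(I)$ if and only if it vanishes at $Z=Z_0$. But
$\si_t(Y_wZ_0)=\si_t(X_w)$, where $X_k$ is the upper left $n\times n$ corner of
$Y_k$. Thus evaluation at $Z_0$ is $\Psi_n$.

The spaces $C_i$ and the map $\partial$ do not involve $N$, and the bounds
$D,i_0$ are arbitrary. Hence the sequence of the theorem is well defined and
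exact. The number $\dim(C_i)_D=\dim\Xi(U_i)_D$ does not depend on $p$, by (G2)
and Lemma~\ref{lemma_koszul}(a). Substitutions commute with $GL(2i)$, so they
act on $C_i$, and they preserve formula~\eqref{eq_d}. The last assertion of the
theorem is part~1 of Example~\ref{example}. \qed

\section{Proofs of Theorems~\ref{theo_third} and~\ref{theo_min}}
\label{section_other}

\begin{proof}[Proof of Theorem~\ref{theo_third}]
Fix $D$ and take $N$ large. Put $M=(\Gamma_4)_D$ and
$\overline M=(\Gamma[1,1]^{>n})_D$. Then $\overline M$ is spanned by the images
of the weight spaces $M_{(a,a,b,b)}$ with $a>n$. Let $C'$ be the span of the
classes of the elements~\eqref{eq_syz} of degree $D$.

The matrix $g(\rho)=(E+\rho e_{32})(E+\rho e_{14})$ lies in $\Sp(4)$,
and~\eqref{eq_syz} is the coefficient of $\rho^u$ in $g(\rho)\xi$. As $u\geq1$,
it vanishes in $\Gamma[2]$. Its $j$-th summand has weight
$(a+j,a+j,b-j,b-j)$. Hence $C'\subset(C_2)_D$.

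Filter $\overline M/C'$ by the images of the sums of the weight spaces with
first coordinate $\geq a$. Let $M'\subset M$ be the sum of the images of
$e_{21}^{(u)}$, $e_{32}^{(u)}$, $e_{43}^{(u)}$ for $u\geq1$. The images of the
first and third operators vanish in $\Gamma[1,1]$. The summand $j=0$
of~\eqref{eq_syz} is $e_{32}^{(u)}\xi$, and the other summands lie deeper in
the filtration. Therefore
\begin{equation}\label{eq_bound}
\dim\overline M/C'\leq\sum_{a>n}\ \sum_{b\geq0}\dim\,(M/M')_{(a,a,b,b)} .
\end{equation}
The dual of $(M/M')_\nu$ is the space of vectors of weight $-\nu$ in the good
$GL(4)$-module $M^*$ that are fixed by the lower unitriangular group. By (G2),
the right side of~\eqref{eq_bound} does not depend on $p$. For $p=0$,
$\dim(M/M')_\nu$ is the multiplicity of $\nabla_4(\nu)$ in
$M\simeq\Xi(\Lambda_4)_D$. So by~\eqref{eq_classical} the right side equals
\begin{equation}\label{eq_sum}
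\sum_{a>n}\ \sum_{b\leq a}\dim\Xi\bigl(\nabla(4^b,2^{a-b})\bigr)_D .
\end{equation}

On the other hand, Lemma~\ref{lemma_terms} gives
$$\dim\overline M/(C_2)_D=\dim\Xi(J\otimes L)_D-\dim\Xi(U_2)_D,$$
which does not depend on $p$ either. For $p=0$ it equals $\dim\Xi(JL)_D$, where
$JL\subset S$. For $a>n$ and $b\leq a$, the module $JL$ contains the product of
the leading principal minors of sizes $a$ and $b$, and hence contains
$\nabla(4^b,2^{a-b})$. Thus $\dim\overline M/(C_2)_D$ is at
least~\eqref{eq_sum}, which is at least $\dim\overline M/C'$. It follows that
$C'=(C_2)_D$. The second assertion now follows from Theorem~\ref{theo_main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_min}]
By the theorem of J\'ozefiak, Pragacz and Weyman (\cite{JPW}; see
also~\cite[Theorem~6.3.1]{Weyman}), the $i$-th term of the equivariant minimal
free resolution of $S/I$ over $S$ is
$\bigoplus_{\la\in\Pi_i}\nabla(\la)\otimes S$ for $i\geq1$. Both $S$ and $I$
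are polynomial functors of $V$ in each degree, and for $p=0$ such functors form
a semisimple category. So we may choose the resolution functorial in $V$.

The part of $\widehat B$ spanned by the products of $k$ variables is
$((V^*)^{\otimes2k}\otimes A^{\otimes k})_{\mathfrak B_k}$. By Schur--Weyl
duality, $\Xi(\nabla(\la))=W_\la$ for $N\geq|\la|$. Apply the exact functor
$\Phi$ to the resolution, and use Lemma~\ref{lemma_iota} and the identification
of $\Phi(I)$ with $K_n$. This gives the required exact sequence in degrees
$\leq D$. The projection $\FF^{N+1}\to\FF^N$, together with setting the last
rows and columns of the $Y_k$ to zero, commutes with $\iota$ and with the
differentials. So the differentials do not depend on $N$, and we obtain the
whole resolution $F_\bullet$. The differentials of a minimal resolution over
$S$ have entries of positive degree, so they strictly decrease $|\la|$.

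A substitution $\varphi$ defines a $G$-equivariant endomorphism
$Y_k\mapsto Y_{\varphi(x_k)}$ of the $S$-algebra $B\otimes S$. It takes $Y_a$
to $Y_{\varphi(a)}$, so under $\iota$ it induces the natural action of
$\varphi$ on $\N_\si\otimes W_\la$. It commutes with the differentials because
they are $S$-linear.

Let $\la\in\Pi_i$, $|\la|=2k$ and $d\geq k$. All elements of
$\N_\si\otimes W_\la$ are consequences of the classes $v$ of
$s\otimes x_1\otimes\cdots\otimes x_k$, where $s\in\mathcal S^\la$. These have
degree $k=i+un$, and $v\neq0$ for $s\neq0$. Suppose that $v\neq0$ and that
$\partial v$ is a consequence of elements of $\partial(F_i)$ of lower degree.
Let $F'\subset F_i$ be the sum of the summands of partitions of size $<2k$. It
is stable under substitutions and contains all elements of degree $<k$. So
$\partial v=\partial v'$ for some $v'\in F'$ of degree $k$. Then
$v-v'=\partial v''$ with $v''\in F_{i+1}$ of degree $k$. The element $v''$ lies
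in the summands of partitions of size $\leq2k$, so $\partial v''\in F'$. Hence
$v\in F'$, a contradiction.
\end{proof}

\section{Appendix: proof of Lemma~\ref{lemma_koszul}}\label{section_appendix}

The ideal $I$ is the kernel of the substitution $Z\mapsto Q^TQ$, where $Q$ is a
generic $n\times N$ matrix. So, in each degree, the assertions about exactness
and characters concern ranks of finitely many integer matrices. The case $p=0$
therefore follows from the case of large $p$, and we assume that $p>0$.

\medskip\noindent{\bf 1. The varieties.}
Let $\X$ be the variety of Lagrangian subspaces of $\FF^{2N}$, and let $\OO(1)$
be its Pl\"ucker line bundle. The graphs of symmetric matrices form an open
cell with coordinate ring $S$. Let $o\in\X$ be the graph of the zero matrix.
Its stabilizer in $\mathbf G=\Sp(2N)$ is a parabolic subgroup with Levi factor
$G$. Fix a Borel subgroup $\mathbf B$ of this stabilizer.

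Let $\Y\subset\X$ consist of the subspaces that meet $o$ in dimension
$\geq N-n$. It is $\mathbf B$-stable. Each of its components contains the
unique $\mathbf B$-fixed point $o$, and so meets the cell. Thus $\Y$ is the
closure of the set of matrices of rank $\leq n$, and it is a $G$-stable
Schubert variety.

Let $\Delta_j\subset\X^i$ be the locus where the coordinates $j$ and $j+1$
coincide. Call a subscheme of $\X^i$ {\it admissible} if it is empty or is
obtained from $\Y\times\X^{i-1},\Delta_1,\ldots,\Delta_{i-1}$ by unions and
intersections.

\medskip\noindent{\bf 2. Frobenius splitting.}
A Frobenius splitting of a $\mathbf B$-scheme is {\it canonical} if it is
invariant under the maximal torus and its translates by each simple root
subgroup depend on the parameter polynomially, with degree $<p$. We use the
following results from~\cite{BK}.
\begin{enumerate}
\item[(F1)] Unions and intersections of compatibly split subschemes are
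compatibly split, and hence reduced. On a projective variety, every section of
an ample line bundle over a compatibly split subscheme extends to the whole
variety (Section~1.2).

\item[(F2)] A canonical splitting of a $\mathbf B$-scheme $T$ induces a
canonical splitting of $\mathbf G\times_{\mathbf B}T$. The latter is compatible
with all $\overline{\mathbf Bw\mathbf B}\times_{\mathbf B}T$, and with
$\mathbf G\times_{\mathbf B}T'$ for each compatibly split $\mathbf B$-stable
$T'\subset T$ (Proposition~4.1.17).

\item[(F3)] If a scheme with an action of a connected reductive group has a
canonical splitting, then the module of sections of every linearized line
bundle is good (Mathieu's theorem, Theorem~4.2.13).
\end{enumerate}
Apply (F2) inductively to
$(\mathbf G/\mathbf B)^i=\mathbf G\times_{\mathbf B}(\mathbf G/\mathbf B)^{i-1}$.
We obtain a canonical splitting of $(\mathbf G/\mathbf B)^i$ that is compatible
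with the Schubert varieties in the first factor and with all diagonals of
adjacent factors. Note that the first diagonal is
$\mathbf G\times_{\mathbf B}(\{e\mathbf B\}\times(\mathbf G/\mathbf B)^{i-2})$.
The direct image of this splitting (see~\cite[Lemma~1.1.8]{BK}) is a canonical
splitting $\phi$ of $\X^i$, compatible with all admissible subschemes. It is
also canonical for the Levi subgroup $G$.

We claim that {\it the sections of a $G$-linearized line bundle on $\X^i$ that
vanish on an admissible subscheme $T$ form a good $G$-module.} Glue two copies
of $\X^i$ along $T$. The structure sheaf of the result consists of the pairs of
functions that agree on $T$, and $(\phi,\phi)$ is a canonical splitting of it.
The module of sections of the pulled-back bundle is good by (F3). It is the
direct sum of the module of all sections on $\X^i$ and the module of sections
that vanish on $T$. This proves the claim.

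\medskip\noindent{\bf 3. The modules.}
Restriction to the cell embeds $H^0(\X,\OO(k))$ in $S$. We twist the
$G$-linearization by a character to make this embedding equivariant. In
characteristic zero $H^0(\X,\OO(1))$ is a simple $\mathbf G$-module. So it is
spanned by the Pl\"ucker coordinates, and equals
$L=\bigoplus_t\nabla(2^t)$. In characteristic $p$ it is good and has the same
character, so its component of degree $t$ is again $\nabla(2^t)$. By (G2),
$\mu$ maps onto it with good kernel. Thus $H^0(\X,\OO(1))=L$. Applying (F1) and
the claim to the diagonal of $\X^k$, we see that $H^0(\X,\OO(k))=L_k$ and that
$\ker(L\otimes L\to L_2)$ is good. The modules $L_k$ are good by (F3), and
their characters are given by Weyl's formula.

For $t\leq n$ the submodule $I\cap\nabla(2^t)$ does not contain the highest
weight vector, so it is zero. Hence $J=I\cap L$ is the space of sections of
$\OO(1)$ that vanish on $\Y$. Put
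$$T_i=(\Y\times\X^{i-1})\cup\Delta_1\cup\cdots\cup\Delta_{i-1}\subset\X^i .$$
Then $U_i$ is the space of sections of $\OO(1)^{\boxtimes i}$ that vanish on
$T_i$. By the claim, it is good.

\medskip\noindent{\bf 4. Exactness.}
We show that for $l\geq1$ the sequence
\begin{equation}\label{eq_koszul}
0\to U_l\to U_{l-1}\otimes L_1\to\cdots\to U_1\otimes L_{l-1}\to L_l\to
H^0(\Y,\OO(l))\to0
\end{equation}
is exact. The first map is an inclusion, and the last one is surjective by
(F1). Let $i\geq1$ and $k=l-i\geq0$. The space $U_i\otimes L_k$ consists of the
sections of $\OO(1)^{\boxtimes i}\boxtimes\OO(k)$ on $\X^{i+1}$ that vanish on
$T_i\times\X$. The map to $U_{i-1}\otimes L_{k+1}$ is restriction to
$\Delta_i\simeq\X^i$. The kernel of the next map consists of the sections $s$
of $\OO(1)^{\boxtimes(i-1)}\boxtimes\OO(k+1)$ that vanish on $T_i$, so it
contains the image of $U_i\otimes L_k$.

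Conversely, take such an $s$. If $k=0$, then $s\in U_i$. Let $k\geq1$. The
intersection $\Delta_i\cap(T_i\times\X)$ is reduced by (F1), and it corresponds
to $T_i\subset\X^i$. So the section $s$ on $\Delta_i$ and the zero section on
$T_i\times\X$ glue to a section on their union. The bundle is ample, so by (F1)
this section extends to $\X^{i+1}$. The extension lies in $U_i\otimes L_k$ and
maps to $s$. Thus~\eqref{eq_koszul} is exact.

The kernel of $L_l\to H^0(\Y,\OO(l))$ is $I\cap L_l$, and $S$ is the increasing
union of the $L_l$. This proves~(b). By the Demazure character
formula~\cite[Section~3.3]{BK}, the character of $H^0(\Y,\OO(l))$ does not
depend on $p$. By~\eqref{eq_koszul} and induction on $l$, neither does the
character of $U_l$. This completes the proof of~(a). \qed

\end{document}
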